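# Boundary indices of flux vacua with one modulus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. The problem and its solution

**1.** A flux on a Calabi–Yau fourfold is a primitive real cohomology class $g$ of degree four. Its vacua are the complex structures for which $g$ is self-dual, that is, for which $g^{3,1}=0$. When there is one modulus, the vacua are the zeros of a non-holomorphic function $f_g$ on the upper half-plane.

Balavoine and Lüst [BL] showed that $f_g$ extends continuously to the real line if the monodromy is relatively Anosov. The signed number of vacua is then a sum of local indices at boundary points. They computed these indices at the cusps equivalent to the large complex structure point. On numerical evidence, they conjectured that the index is nonpositive at every other zero [BL, (4.30)]. Their criterion for the existence of vacua depends on this conjecture.

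**2.** We prove the conjecture for every real flux, and we determine the possible values. The index is $-\frac12$ where $f_g$ changes sign, and it is $0$ or $-1$ where it does not. For a rational flux, the second case occurs only at cusps. We also prove an existence theorem for vacua that does not require the boundary zeros to be isolated. For the mirror sextic, it says that three sign changes on the real line force a vacuum.

**3.** The reason is that the $(2,2)$-component of $g$ is a real function $\varphi$ with $\Delta\varphi=2\varphi$, and the vacua are its critical points. If the index were positive, gradient lines of $\varphi$ would come arbitrarily close to the boundary and turn back. In the limit they would break into an ascending line and a descending line, with finite limiting values $c_1\le c_2$. The Hodge norm of $g$ is bounded along both lines, and the equation $\Delta\varphi=2\varphi$ then forces $c_2<0<c_1$.

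### 1.2. Earlier work

**4.** The index of a flux was introduced by Lüst [Lü] and transferred to the universal cover in [BL]. As far as we know, the local indices had not been bounded outside the countable set treated there. Funke and Kudla [FK] have a related formula, which expresses an intersection number through sign changes along a finite geodesic polygon.

The surface used below is the maximal spacelike surface of Collier, Tholozan and Toulisse [CTT]. Its horofunctions were studied by Labourie and Toulisse [LT]. Filip [Fi] related the nonvanishing of a component of the Higgs field to the Anosov property. The lemma in §13 goes in the converse direction and is close to the characterization of maximal representations in [BIW]. The count of tangencies in Section 5 is a version of Bendixson's [Be]. At the cusps we use Schmid's theory [Sch], in the form given by Sabbah and Schnell [SS].

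## 2. Statement of the results

### 2.1. Variations of Hodge structure and their vacua

**5.** Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a lattice. We consider a $\Gamma$-equivariant polarized real variation of Hodge structure $\Phi$ on the upper half-plane $\mathbb H$. It has weight $4$, Hodge numbers $(1,1,1,1,1)$, and quasi-unipotent monodromy at the cusps. Let $V$ be the space of real flat sections, and write $\gamma v$ for the monodromy action.

We choose the sign of the polarization $\langle\,,\rangle$ so that it has signature $(2,3)$. It is positive on the real points of $H^{3,1}\oplus H^{1,3}$ and negative on their orthogonal complement. Put $L_t=H^{3,1}_t$. At a cusp, $N$ denotes the logarithm of the unipotent part of the monodromy. We assume the following.

- **(A)** The point $\infty$ is a cusp with $N^4\ne0$.
- **(B)** The line $L_t$ extends continuously to $\mathbb H\cup\partial\mathbb H$. Its boundary values are real isotropic lines $\xi(x)$, and $\xi(x)$ is not orthogonal to $\xi(x')$ for $x\neq x'$.
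- **(C)** At every cusp $x$, the highest nonzero power of $N$ has image $\xi(x)$.

These conditions hold in the setting of [BL]. Condition (A) is the existence of a large complex structure point. For relatively Anosov monodromy, $\xi$ is the limit map, and the continuous extension is their continuity theorem. Transversality and (C) follow from the definition of a relatively Anosov representation, the latter by considering powers of a parabolic element.

**6.** Fix a generator $e$ of $\xi(\infty)$. A nonzero real isotropic vector is never orthogonal to a positive plane. Together with (B), this gives a unique generator $\ell(t)$ of $L_t$ with $\langle e,\ell(t)\rangle=1$, for every $t\in\mathbb H\cup\mathbb R$. For a nonzero $g\in V$, set
$$f_g(t)=\langle g,\ell(t)\rangle .$$
This function is continuous on $\mathbb H\cup\mathbb R$ and real on $\mathbb R$. Its zeros in $\mathbb H$ are the **vacua** of $g$. If they form a compact set, the **total index** $\operatorname{ind}(g)$ is the winding number of $f_g$ along a counterclockwise loop around them.

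Let $x\in\mathbb R$ be a zero of $f_g$ that is isolated in $\mathbb H\cup\mathbb R$. Its **local index** $\operatorname{ind}_x(f_g)$ is $\frac1{2\pi}$ times the change of $\arg f_g$ along a small semicircle from $x-\varepsilon$ to $x+\varepsilon$. With this orientation, the local indices and the contribution of $\infty$ add up to the total index. The local index is unchanged if we normalize $\ell$ by another real linear form that is nonzero on $\xi(x)$.

### 2.2. The three theorems

**7.** The first theorem contains the conjecture.

**Theorem A (Local index).** *Let $x\in\mathbb R$ be an isolated zero of $f_g$. If $f_g|_{\mathbb R}$ changes sign at $x$, then $\operatorname{ind}_x(f_g)=-\frac12$. Otherwise $\operatorname{ind}_x(f_g)\in\{0,-1\}$.*

*Example.* In the fourth symmetric power of the standard variation of weight one, the functions $3t+\bar t$ and $t\operatorname{Re}t\pm t^3\bar t$ are of the form $f_g$. Their indices at $0$ are $-\frac12$, $-1$ and $0$, so all three values occur.

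**Theorem B (Rational fluxes).** *Suppose that the monodromy preserves a lattice in $V$ and that $g$ is rational. Then every isolated zero $x\in\mathbb R$ that is not a cusp has index $-\frac12$.*

**8.** Let $s(g)$ be the supremum of the number of sign changes in the cyclic sequence $f_g(x_1),\dots,f_g(x_m)$, over real points $x_1<\dots<x_m$ at which $f_g\ne0$. It is even or infinite.

Call $g$ **exceptional** at a cusp if $\langle g,g\rangle<0$, $N^3=0$ and $Ng=0$. This cannot happen for the mirror sextic, all of whose cusps are equivalent to $\infty$.

**Theorem C (Existence of vacua).** *Suppose that $g$ is not exceptional at any cusp. If its vacua form a compact set, then*
$$\operatorname{ind}(g)\le 1-\tfrac12 s(g).$$
*In particular, if $f_g$ changes sign at least three times on $\mathbb R$, then $g$ has a vacuum.*

**Corollary (Index formula).** *Suppose that $\langle g,e\rangle\ne0$ and that $f_g$ has finitely many zeros in $\mathbb H\cup\mathbb R$. Then*
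$$\operatorname{ind}(g)=1-\tfrac12s(g)-m,$$
*where $m$ is the number of boundary zeros of index $-1$. In the situation of Theorem B, all these $m$ zeros are cusps.*

## 3. The surface traced out by $H^{2,2}$

### 3.1. Rescaling at a cusp

**9.** Let $u(t)$ be a smooth real generator of $H^{2,2}_t$ with $\langle u,u\rangle=-1$. None of the statements changes if we replace $\Gamma$ by a subgroup of finite index. We therefore assume that $\Gamma$ is torsion-free, that the local monodromies are unipotent, and that $u(\gamma t)=\gamma u(t)$.

**10.** Place a cusp at $\infty$, with $\Phi(t+1)=e^N\Phi(t)$. Complete $N$ to an $\mathfrak{sl}_2$-triple in $\mathfrak{so}(V)$, with $[Y,N]=-2N$. Let $V_k$ be the $k$-eigenspace of $Y$, and put
$$r_t=(\operatorname{Im}t)^{Y/2}e^{-(\operatorname{Re}t)N}.$$
We use the following result [Sch], [SS]. As $\operatorname{Im}t\to\infty$, the Hodge structures $r_t\Phi(t)$ converge in the period domain, uniformly in $\operatorname{Re}t$. The limit is $e^{iN}F_0$, where $F_0$ defines a Hodge structure of weight $4+k$ on each $V_k$, and $N$ has type $(-1,-1)$.

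It follows that the holomorphic maps $\tau\mapsto r_t\Phi(\operatorname{Re}t+\tau\operatorname{Im}t)$ converge locally uniformly, with all derivatives, to the **model** $\tau\mapsto e^{\tau N}F_0$.

By (C), the Jordan type of $N\in\mathfrak{so}(V)$ is $(5)$ or $(3,1,1)$. In the first case, the model is the fourth symmetric power of the standard variation on $\mathbb Ra\oplus\mathbb Rb$. In the second case, the real line $V_2$ has type $(3,3)$. The model is then the sum of a symmetric square, of types $(3,1),(2,2),(1,3)$, and a constant structure of types $(4,0),(0,4)$ on which $N=0$.

With $n=2$ or $n=1$ respectively, the vector $u$ of the model is a constant multiple of
$$\bigl((a+\tau b)(a+\bar\tau b)/\operatorname{Im}\tau\bigr)^n .$$
Its pairings with $(a+xb)^{2n}$ and $b^{2n}$ are nonzero constant multiples of
$$\bigl(|\tau-x|^2/\operatorname{Im}\tau\bigr)^n\qquad\text{and}\qquad(\operatorname{Im}\tau)^{-n}.\tag{1}$$
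The gradients of these functions are tangent to the geodesics ending at $x$ and at $\infty$.

**11.** At the cusp in (A), the vector $e^{-(\operatorname{Re}t)N}\ell(t)$ is periodic and continuous up to $\mathbb R$. Its $V_4$-component is constant. By §10, its $V_{4-2j}$-component differs from that of the model by $o((\operatorname{Im}t)^j)$ as $\operatorname{Im}t\to\infty$. We normalize the model so that the $V_4$-components agree and apply $e^{(\operatorname{Re}t)N}$. This gives, for $|t|\to\infty$ in $\mathbb H\cup\mathbb R$,
$$\ell(t)=(a+tb)^3(a+\bar tb)+\sum_{j=1}^4o(|t|^j)\,a^{4-j}b^j.\tag{2}$$

In particular, $f_g(x)\neq0$ for all large real $x$. Since $\Gamma\cdot\infty$ is dense, no arc of the curve $\xi$ lies in a hyperplane. If $\langle g,e\rangle\ne0$, then
$$f_g(t)=c\,t^3\bar t+o(|t|^4),\qquad c\in\mathbb R^\times.\tag{3}$$

### 3.2. Absence of branch points

**12.** Griffiths transversality and $\langle u,u\rangle=-1$ give $u_t\in H^{1,3}$ and $u_{\bar t}\in H^{3,1}$. Thus $u$ is conformal, and it is an immersion outside the zero set $Z$ of the Higgs field $H^{2,2}\to H^{1,3}\otimes\Omega^1$. The models are immersions, so $Z/\Gamma$ is finite.

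**13. Lemma.** *The set $Z$ is empty.*

*Proof.* For $t\notin Z$ and $x\in\partial\mathbb H$, pair $u$ with a generator of $\xi(x)$. The resulting function has nonzero gradient at $t$, because the image of $du$ is a positive plane. Let $\alpha(t,x)\in\mathbb R/\pi\mathbb Z$ be the angle between this gradient and the geodesic from $t$ to $x$. Then $\alpha$ descends to a continuous function on the unit tangent bundle of the punctured surface $M=(\mathbb H\setminus Z)/\Gamma$.

By (2), the lines $r_{iy}\xi(yx)$ converge to $\mathbb R(a+xb)^4$ as $y\to\infty$, uniformly on the circle. By §10 and (1), the function $\alpha$ is therefore uniformly small on the fiber over $iy$. So $\alpha$ has degree zero on the fibers, and its cohomology class comes from $M$. Its winding numbers around the ends of $M$ must add up to zero.

At a cusp $x_0$, we compute the winding number using the section $x=x_0$. It is zero, by (C) and (1). At a point $t_0\in Z$ of order $m$, the Higgs field is holomorphic, so the gradient is $\overline{(t-t_0)}^{\,m}$ times a nonvanishing function. The winding number there is $-2m$. Hence there are no such points. ∎

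**14.** From now on, gradients, distances and Laplacians refer to the metric $\langle du,du\rangle$. By §10 and §13, it is bi-Lipschitz to the Poincaré metric and has bounded geometry.

The vector $u_{t\bar t}$ is real and lies in $H^{1,3}\oplus H^{2,2}$, so it is a multiple of $u$. Differentiating $\langle u,u\rangle=-1$ then gives $\Delta u=2u$. Put $\varphi=-\langle g,u\rangle$, and let $g'$ be the component of $g$ in $H^{4,0}\oplus H^{0,4}$. Writing $\|\cdot\|$ for the Hodge norm, we have
$$\Delta\varphi=2\varphi,\qquad|\nabla\varphi|^2=\langle g,g\rangle+\varphi^2+\|g'\|^2,\qquad\|g\|^2=2|\nabla\varphi|^2-\langle g,g\rangle.\tag{4}$$
The vacua are exactly the critical points of $\varphi$. There are none if $\langle g,g\rangle\ge0$.

The traceless part of the Hessian of $u$ is given by the $H^{0,4}$-component of $u_{tt}$. Therefore the Hessian of $\varphi$ has eigenvalues
$$\varphi\pm\kappa\|g'\|,\tag{5}$$
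where $\kappa$ is a constant multiple of the norm of the Higgs field $H^{1,3}\to H^{0,4}\otimes\Omega^1$. The function $\kappa$ is $\Gamma$-invariant and has isolated zeros. It has a positive limit at each cusp of type $(5)$.

The Hodge norms of the covariant derivatives of $u$ are $\Gamma$-invariant and converge at the cusps. Hence
$$|\nabla^k\varphi|\le C_k\|g\|\qquad(k\ge0).\tag{6}$$

### 3.3. Comparison with a horofunction

**15.** Put $\psi=-\langle e,u\rangle$. By (4), we have $\nabla\psi\ne0$ and $|\nabla\psi|\ge|\psi|$. Since $u_{\bar t}$ spans $L_t$,
$$f_g=\nabla\varphi/\nabla\psi,\tag{7}$$
where tangent vectors are viewed as complex numbers. By §10, $\psi$ is asymptotic to $c(\operatorname{Im}t)^{-2}$ in the cusp, together with its derivatives. We choose the sign of $e$ so that $c>0$.

**Lemma.** *The function $\psi$ is a proper submersion from $\mathbb H/\mathbb Z$ to $(0,\infty)$, and it tends to $\infty$ along $\mathbb R$. We have $\psi\le|\nabla\psi|\le C\psi$. For every $x\in\mathbb R$,*
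$$\varphi=f_g(x)\psi+o(\psi)\qquad\text{as }t\to x.\tag{8}$$

*Proof.* For small $\varepsilon>0$, the level $\psi=\varepsilon$ contains a circle $S$ around the cusp. Move $S$ forward along $\nabla\psi/|\nabla\psi|^2$. The speed is at most $1/\varepsilon$ and the metric is complete, so this defines a map $S\times[\varepsilon,\infty)\to\mathbb H/\mathbb Z$. It is an injective local diffeomorphism. It is proper because $\psi$ is its second coordinate. It therefore covers the whole part of the cylinder outside $S$, which proves the first assertion.

The bound $|\nabla\psi|\le C\psi$ is the gradient estimate for positive solutions of $\Delta\psi=2\psi$.

Finally, put $\varphi_1=\varphi-f_g(x)\psi$. By (7), we have $|\nabla\varphi_1|=o(\psi)$ as $t\to x$. Applying (4) to $g-f_g(x)e$ gives $|\varphi_1|\le|\nabla\varphi_1|+O(1)$, and (8) follows. ∎

By (8), the sign of $f_g(x)$ is the sign of $\varphi$ near $x$ whenever $f_g(x)\ne0$. This description is $\Gamma$-equivariant, so it defines the **sign of $g$** at every point of $\partial\mathbb H$. In particular, $s(\gamma g)=s(g)$.

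### 3.4. The index of an interval

**16.** Call a compact interval $I=[x_0,x_1]\subset\mathbb R$ **admissible** if $f_g(x_0)f_g(x_1)\ne0$ and the vacua do not accumulate on $I$. Define $\operatorname{ind}_I(g)$ as $\frac1{2\pi}$ times the change of $\arg f_g$ along a path from $x_0$ to $x_1$ that runs through $\mathbb H$ close to $I$.

This index is additive under subdivision. The integer $2\operatorname{ind}_I(g)$ is odd exactly when $f_g(x_0)f_g(x_1)<0$. If $\infty\notin\gamma I$, then $\operatorname{ind}_{\gamma I}(\gamma g)=\operatorname{ind}_I(g)$. Indeed,
$$f_{\gamma g}(\gamma t)=f_g(t)/f_{\gamma^{-1}e}(t),$$
and the denominator has no zero on $\mathbb H\cup I$.

By §11, we can always arrange $\langle g,e\rangle\ne0$ by applying an element of $\Gamma$. If the vacua form a compact set, then (3) gives, for all large $R$,
$$\operatorname{ind}(g)=1+\operatorname{ind}_{[-R,R]}(g).\tag{9}$$

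## 4. Gradient lines with a finite limit

**17.** A **ray** is a half-orbit $O:[0,\infty)\to\mathbb H$ of $\nabla\varphi$ or $-\nabla\varphi$ that leaves every compact set. We call it ascending or descending accordingly, and parametrize it by arc length. It is **slow** if $\varphi$ has a finite limit along it. By (4), there are no slow rays when $\langle g,g\rangle>0$.

In this section, we assume that $\langle g,g\rangle=-1$. We fix a slow ray $O$ with limit $c$, and we assume that its tail stays at distance at least $1$ from the vacua.

### 4.1. The Hessian along a slow ray

**18. Lemma.** *Along $O$, the gradient of $\varphi$ tends to zero, and the eigenvalues of the Hessian tend to $0$ and $2c$. All derivatives of $\varphi$ are bounded within distance $1$ of $O$.*

*Proof.* The integral of $|\nabla\varphi|$ along $O$ is finite. By (4) and (6),
$$|\nabla^2\varphi|\le C(1+|\nabla\varphi|).$$
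Hence $|\nabla\varphi|\to0$ along $O$. The same inequality bounds $|\nabla\varphi|$ within distance $1$ of $O$, and then (4) and (6) bound all derivatives there.

Suppose that the Hessian had a bounded inverse at a sequence of points going to infinity along $O$. The inverse function theorem would give zeros of $\nabla\varphi$ at distance $o(1)$ from them, contrary to our assumption. So the smaller of the absolute values of the eigenvalues tends to zero. The sum of the eigenvalues is $2\varphi$, which tends to $2c$. ∎

**19. Lemma.** *If $c=0$, then $O$ converges to a cusp at which $g$ is exceptional.*

*Proof.* By (4) and §18, we have $\|g'\|\to1$ and $\|g-g'\|\to0$. By (5), we also have $\kappa\to0$.

Remove a family of small disjoint horoballs, invariant under $\Gamma$, whose boundaries avoid the zeros of $\kappa$. What remains is compact modulo $\Gamma$. For small $\varepsilon$, every component of $\{\kappa<\varepsilon\}$ is therefore relatively compact in $\mathbb H$ or contained in one horoball. Since the horoballs can be taken arbitrarily small, $O$ goes to infinite height in one cusp. That cusp has type $(3,1,1)$.

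Use the notation of §10 at this cusp. The vectors $r_tg$ are bounded along $O$. They approach the constant summand of the model, on which $N$ vanishes. Thus
$$Nr_tg=(\operatorname{Im}t)\,r_tNg\longrightarrow0.$$
Suppose that $Ng\ne0$, and let $w\in V_k$ be its component of highest weight. The $V_k$-component of the displayed vector is $(\operatorname{Im}t)^{1+k/2}w$. Since $k\ge-2$, this does not tend to zero. Hence $Ng=0$. ∎

### 4.2. Valleys

**20.** If $c\ne0$, the ray runs along the bottom of a valley of $|\varphi|$. We state this for $c>0$. The other case follows by replacing $g$ with $-g$.

**Proposition (Valley estimate).** *Suppose that $c>0$. There are $\delta>0$ and $s_0$ with the following property. If $s\ge s_0$, and $q$ is reached from $O(s)$ by a geodesic of length $d\le\delta$ normal to $O$, then*
$$\varphi(q)\ge\varphi(O(s))+\tfrac12cd^2.\tag{10}$$

*Proof.* Parametrize $O$ by the time of the flow of $\pm v$, where $v=\nabla\varphi$. This time runs to infinity, because $v$ is bounded and $O$ has infinite length. The covariant derivative of $v$ is $\pm(\nabla^2\varphi)v$.

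By §18, the eigenvalues of the Hessian are eventually separated, and its eigenlines turn at the rate $O(|v|)=o(1)$. Let $\omega$ be the angle between $v$ and the eigenline of the eigenvalue near zero. Then
$$\dot\omega=\pm c\sin2\omega+o(1),\qquad(\log|v|)^{\boldsymbol\cdot}=\pm2c\sin^2\omega+o(1).$$
The first equation shows that $\omega$ converges to $0$ or $\pi/2$ modulo $\pi$. In the second case, $|v|$ grows or decays exponentially. Growth contradicts $v\to0$, and decay contradicts the infinite length of $O$. So $\omega\to0$.

The Hessian in the normal direction therefore tends to $2c$. Since the third derivatives are bounded, the second derivative of $\varphi$ is at least $c$ along normal geodesics of some fixed length $\delta$, for $s\ge s_0$. The first normal derivative vanishes on $O$, because $O$ is a gradient line. Integrating twice gives (10). ∎

**21. Corollary (Trapping).** *Suppose that $O$ is descending and $c>0$, and let $K\subset\mathbb H$ be compact. A tail of $O$ has an open neighborhood that is disjoint from $K$ and that no descending gradient line can leave.*

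*Proof.* Choose $s_1>s_0$ so large that the tail $O_1=O([s_1,\infty))$ has distance greater than $2\delta$ from $K$ and from $O(s_0)$, and that
$$\varphi(O(s_1))<c+\tfrac12c\delta^2 .$$
Let $W$ be the set of points $q$ with $\varphi(q)<\varphi(O(s_1))$ and $\operatorname{dist}(q,O_1)<\delta$.

A descending line could leave $W$ only at a point $q$ with $\varphi(q)<\varphi(O(s_1))$ and $\operatorname{dist}(q,O_1)=\delta$. Let $O(s)$ be a point of $O([s_0,\infty))$ nearest to $q$. Then $s\ne s_0$, so the shortest geodesic is normal to $O$, and (10) applies. It first gives $s>s_1$, and hence $d=\delta$. It then gives $\varphi(q)\ge c+\frac12c\delta^2$, a contradiction. ∎

## 5. Counting tangencies

**22.** This section proves the inequality behind all three theorems.

**Proposition.** *Let $I$ be an admissible interval that contains no cusp at which $g$ is exceptional. Then $\operatorname{ind}_I(g)\le0$.*

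If $\langle g,g\rangle=0$, we approximate $g$ by vectors of positive square. None of these vectors has vacua, and the index along a fixed path is locally constant in $g$. So we may assume that $\langle g,g\rangle=\pm1$.

### 5.1. A half-strip bounded by gradient lines

**23.** Write $I=[x_0,x_1]$. By (7), each $x_j$ has a neighborhood in which $\operatorname{sgn}(f_g(x_j))\nabla\varphi$ makes an angle less than $\pi/4$ with $\nabla\psi$. Start an orbit of this field close to $x_j$, on a high level $\psi=T_0$.

While the orbit stays in that neighborhood, $\log\psi$ increases at a rate of at least $1/\sqrt2$. Since $\log\psi$ is Lipschitz, the orbit is a quasi-geodesic with uniform constants. It lies in $\{\psi\ge T_0\}$, which is contained in an arbitrarily thin strip along $\mathbb R$ when $T_0$ is large. By the Morse lemma on quasi-geodesics, its Euclidean diameter is small. So it never leaves the neighborhood, and it is a ray $O_j$ converging to a point $x_j'$ near $x_j$.

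The function $\psi$ is increasing on both rays. For large $T$, let $\Sigma$ be the closed part of $\{\psi\ge T\}$ between $O_0$ and $O_1$. This is a half-strip. Its **sides** are gradient lines, and its **base** $\sigma$ is a compact level arc of $\psi$, oriented from $O_0$ to $O_1$.

As $T\to\infty$, the half-strip shrinks to $I'=[x_0',x_1']$. We may therefore assume that it has distance greater than $1$ from the vacua. Every half-orbit that stays in $\Sigma$ is then a ray. An exceptional cusp is a zero of $f_g$, because $\ker N$ is orthogonal to the image of $N$. So $I'$ contains no such cusp, and by §19 every slow ray in $\Sigma$ has a nonzero limit.

**24.** Perturb $\sigma$ slightly, keeping its ends fixed, so that $\nabla\varphi$ has finitely many tangencies with it, all quadratic and on different orbits. A tangency is **internal** if the orbit lies locally in $\Sigma$, and **external** otherwise.

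The half-strip lies to the right of $\sigma$. The angle $\arg(\nabla\varphi/\dot\sigma)$ therefore decreases through a multiple of $\pi$ at an internal tangency, and increases through one at an external tangency. Before the perturbation, this angle was $\arg f_g-\pi/2$, by (7). On the sides, $f_g$ is never purely imaginary. Hence
$$2\operatorname{ind}_I(g)=\#\{\text{external tangencies}\}-\#\{\text{internal tangencies}\}.\tag{11}$$

### 5.2. Gradient lines that turn back

**25.** A **chord** is a nontrivial orbit segment in $\Sigma$ with both ends on $\sigma$.

**Lemma.** *All chords lie in one compact subset of $\Sigma$.*

*Proof.* Otherwise there are chords $P_k$ whose lengths tend to infinity. We may assume that their lower ends converge to $p\in\sigma$ and their upper ends to $q\in\sigma$. The ascending half-orbit from $p$ and the descending half-orbit from $q$ stay in $\Sigma$. They are slow, because $|\varphi|\le\max_\sigma|\varphi|$ on every chord. This is already impossible if $\langle g,g\rangle>0$.

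Let $c_1$ and $c_2$ be their limits. The chord $P_k$ first follows a long initial piece of the ray from $p$. Later it follows a long initial piece of the ray from $q$, backwards. Since $\varphi$ increases along $P_k$, we get $c_1\le c_2$.

If $c_2>0$, then §21 shows that descending lines starting near $q$ and following this ray never return to $\sigma$. But the $P_k$ do return. Thus $c_2<0$. The same argument for $-g$ gives $c_1>0$, a contradiction. ∎

**26.** Call a tangency **free** if both of its half-orbits stay in $\Sigma$ and never meet $\sigma$ again. Let $\nu$ be the number of free tangencies. The proposition follows from the next formula.

**Lemma.** *We have $\operatorname{ind}_I(g)=-\nu/2$.*

*Proof.* Each chord spans a closed subinterval of $\sigma$. By §25, every spanned interval lies in a maximal one. Distinct maximal intervals are disjoint, since orbits do not cross. Every external tangency lies in a spanned interval. A tangency outside all spanned intervals is free.

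Let $J$ be maximal, spanned by a chord $P$. At least one end $p$ of $P$ is transverse to $\sigma$. Call the other end $q$. The orbits through points just outside $J$, next to $p$, follow $P$. They cannot reach $J$, since they cannot cross $P$. By maximality, they cannot meet $\sigma$ outside $J$ while following $P$ either, not even near $q$.

It follows that $q$ is an internal tangency, and that it is the orbits on the other side of $P$ that meet $\sigma$ near $q$. These inner orbits give chords with transverse ends and no other contact with $\sigma$. One of them spans an interval $J'\subset J$ containing every tangency in $J$ except $q$.

This chord and $J'$ bound a disc without zeros of $\nabla\varphi$. By the theorem of turning tangents, $J'$ contains exactly one more external than internal tangency. Adding $q$, we see that $J$ contributes zero to (11). It contains no free tangency, because an orbit cannot escape from the disc under $P$ without meeting $\sigma$. Only the $\nu$ free tangencies remain, and they are internal. ∎

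## 6. Proofs of the theorems

### 6.1. Proof of the existence theorem

**27.** We may assume that $\langle g,e\rangle\ne0$. By (3), $f_g$ has the same sign at $-R$ and $R$ for large $R$. Subdivide $[-R,R]$ at any finite set of points where $f_g\ne0$. By §22, every subinterval has nonpositive index. By parity, the index is at most $-\frac12$ if the signs at the two ends differ. Formula (9) now gives $\operatorname{ind}(g)\le1-\frac12s(g)$.

If there are no vacua, then $\operatorname{ind}(g)=0$, and so $s(g)\le2$. This proves Theorem C. ∎

### 6.2. Proof of the local index theorem

**28.** Let $x$ be an isolated zero. By parity, it is enough to show that $-1\le\operatorname{ind}_x(f_g)\le0$. We may again assume that $\langle g,e\rangle\neq0$.

If $\langle g,g\rangle\ge0$, there are no vacua, and (9) gives $\operatorname{ind}_{[-R,R]}(g)=-1$. All admissible subintervals have nonpositive index, so both bounds follow.

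Suppose next that $x$ is a cusp at which $g$ is exceptional. The zero set of $f_g$ is then invariant under a parabolic element fixing $x$. Its powers move every point toward $x$, so $x$ is the only zero. Formula (9) gives $\operatorname{ind}_x(f_g)=-1$.

In the remaining case, we normalize $\langle g,g\rangle=-1$ and apply Section 5 to a small interval around $x$. We have to show that $\nu\le2$. Suppose that there are three free tangencies, in order along $\sigma$, with orbits $U_1,U_2,U_3$.

**29.** We first show that both halves of $U_2$ are slow. Fix $A>\max_\sigma|\varphi|$. If the ascending half is not slow, it enters a component $\Omega$ of $\Sigma\cap\{\varphi>A\}$. This component misses the descending halves of $U_1$ and $U_3$, so it does not meet the sides of $\Sigma$.

Let $x'\in I'$ be a limit point of $\Omega$. If $f_g(x')>0$, then $x'\ne x$, and $f_g$ is positive on the segment from $x'$ to one end of $I'$. By (8), we have $\varphi>A$ near this segment, and so $\Omega$ meets a side. Hence $f_g(x')\le0$.

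For $\varepsilon>0$, the function $w=\varphi-A-\varepsilon\psi$ is negative on $\partial\Omega\cap\mathbb H$. By (8), it tends to $-\infty$ at the real limit points of $\Omega$. It has no positive interior maximum, because $\Delta w=2(w+A)$. So $w\le0$. Letting $\varepsilon\to0$ contradicts the definition of $\Omega$.

The same argument for $-g$ applies to the descending half.

**30.** Let $c_-<c_+$ be the two limits of $\varphi$ along $U_2$. After changing the sign of $g$ if necessary, we have $c_+>0$. By (8), both halves converge to $x$. Thus $U_2\cup\{x\}$ bounds a Jordan domain $G$. The maximum principle of §29, with $c_+$ in place of $A$, gives $\varphi\le c_+$ on $G$.

The gradient of $\varphi$ is bounded near $U_2$, and $c_-\ne c_+$. So the tails of the two halves stay more than some distance $\delta'>0$ apart, and we may take $\delta'\le\delta$. Join the tails by a path in $G$ close to $x$. It contains a point $q$ at distance exactly $\delta'$ from the ascending half. As the path approaches $x$, the nearest point of that half goes to infinity. Then (10) gives
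$$\varphi(q)\ge c_++\tfrac12c_+\delta'^2-o(1).$$
This contradicts $\varphi\le c_+$. Therefore $\nu\le2$, and Theorem A is proved. ∎

### 6.3. Proof of the theorem on rational fluxes

**31.** Suppose that $x$ is not a cusp and that $f_g$ does not change sign at $x$. We may assume that $f_g\ge0$ near $x$ on $\mathbb R$.

The vertical geodesic ending at $x$ returns infinitely often to a compact part of $\mathbb H/\Gamma$. Choose points $t_k\to x$ on it and elements $\gamma_k\in\Gamma$ such that the points $\gamma_k^{-1}t_k$ stay in a compact set. After passing to a subsequence,
$$\gamma_k^{-1}x\to x_*,\qquad\gamma_k^{-1}\infty\to y_*\ne x_*,$$
and $\gamma_kz\to x$ for every $z\ne y_*$ in $\mathbb H\cup\partial\mathbb H$.

The vectors $\gamma_k^{-1}e$ tend to infinity, because $\psi(t_k)\to\infty$. Let $v$ generate $\xi(x)$. The pairing of $\gamma_k^{-1}v$ with $\gamma_k^{-1}e$ is constant, and their lines converge to the non-orthogonal lines $\xi(x_*)$ and $\xi(y_*)$. Hence $\gamma_k^{-1}v\to0$.

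The vectors $g_k=\gamma_k^{-1}g$ lie in a fixed lattice. After passing to a further subsequence, either they are all equal to one vector $h$, or they tend to infinity and their normalizations converge to a nonzero isotropic vector $h$.

Since $g\perp v$, the vector $g$ is a multiple of $v$ plus a vector orthogonal to both $v$ and $e$. So in both cases $h$ is orthogonal to $\xi(x_*)$ and $\xi(y_*)$. The sign of $g_k$ at $z$ is the sign of $g$ at $\gamma_kz$, and therefore $h$ is nowhere negative on $\partial\mathbb H$.

**32.** Suppose that $\langle h,h\rangle\ge0$. By §11, $h$ is positive somewhere on each of the two arcs between $x_*$ and $y_*$. The lines $\mathbb Rh$, $\xi(x_*)$ and $\xi(y_*)$ are independent. We can therefore choose $w\in V$ that is negative at $x_*$ and $y_*$ and satisfies $\langle h,w\rangle>0$.

For small $\varepsilon>0$, the vector $h+\varepsilon w$ has positive square, and so it has no vacua. But it has at least four sign changes on the circle. This contradicts Theorem C.

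**33.** So $\langle h,h\rangle<0$, and $g_k=h$ for all $k$. If $z\ne y_*$ is a point with $h\perp L_z$, then $\gamma_kz$ is a zero of $f_g$ tending to $x$. Since $x$ is isolated, $z=x_*$. Thus $h$ has no vacua, and it is positive on $\partial\mathbb H\setminus\{x_*,y_*\}$.

The stabilizer of $h$ contains the infinitely many elements $\gamma_1^{-1}\gamma_k$, and it preserves $\{x_*,y_*\}$. It therefore contains a hyperbolic element $\gamma$ with these two fixed points. The function $-\langle h,u\rangle$ descends to the annulus $\mathbb H/\langle\gamma\rangle$. By (8), it tends to $+\infty$ at both ends. Its minimum is a vacuum of $h$, a contradiction.

Hence $f_g$ changes sign at $x$, and Theorem B follows from Theorem A. The index formula in §8 follows from these two theorems and (9). ∎
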